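\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Standing waves for the NLS equation with competing nonlinearities:\\
a short proof in the double $L^{2}$-supercritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider standing waves of prescribed mass for the NLS equation with a
Hartree term and a power term of opposite signs, both $L^{2}$-supercritical.
The existence theorems of Yao, Hajaiej, Sun and Wu are derived from a single
minimization of a weakly lower semicontinuous functional on a weakly compact
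set. No constraint manifold, deformation argument or Palais--Smale sequence is
needed. When the power term is focusing, we recover their theorem in full.
When the Hartree term is focusing, three assertions of their theorem are false
as stated; in particular, the two solutions asserted for small mass exist for
large mass instead. We disprove these assertions, prove corrected versions, and
recover the rest of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi+\gamma(I_\alpha\ast|\psi|^{p})|\psi|^{p-2}\psi
+\mu|\psi|^{q-2}\psi=0\quad\text{in }\R\times\R^N,
\end{equation}
where $N\geq2$, $\gamma\mu<0$, $0<\alpha<N$, and the Riesz potential $I_\alpha$
is the usual positive multiple of $|x|^{\alpha-N}$. The $L^2$-critical and the
energy-critical exponents are
\[
\overline p=\frac{N+\alpha+2}{N},\quad \overline q=2+\frac4N,\qquad
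2_\alpha^*=\frac{N+\alpha}{N-2},\quad 2^*=\frac{2N}{N-2}.
\]
For $N=2$ the last two are infinite, and $p,q$ are understood to be finite.

The nonlocal term comes from the models of Pekar and Choquard, see \cite{Lieb}.
As the flow preserves the $L^2$-norm, it is natural to prescribe the mass $c>0$
of a standing wave $\psi=e^{i\lambda t}u(x)$ and to leave its frequency
$\lambda\in\R$ free. This gives the problem
\begin{equation}
\left\{\begin{array}{l}
-\Delta u+\lambda u=\gamma(I_\alpha\ast|u|^{p})|u|^{p-2}u+\mu|u|^{q-2}u
\quad\text{in }\R^N,\\[2pt]
u\in S(c):=\{u\in H^1(\R^N)\mid \|u\|_2^2=c\}.
\end{array}\right.\tag{$P_c$}
\end{equation}
Its solutions are the critical points on $S(c)$ of
\[
E_{\gamma,\mu}(u)=\frac12\int_{\R^N}|\nabla u|^2dx
-\frac{\gamma}{2p}\int_{\R^N}(I_\alpha\ast|u|^p)|u|^pdx
-\frac\mu q\int_{\R^N}|u|^qdx .
\]
A \emph{ground state} is a solution with least energy among all solutions of
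$(P_c)$.

For a single supercritical term, solutions were found by Jeanjean \cite{J}
(power case) and by Li and Ye \cite{LY} (Hartree case). For two terms, the work
relevant here falls into two groups.

\noindent$\bullet$ \textbf{Minimax methods.} The Schr\"odinger--Poisson
equation is treated in \cite{BJL}, and coercive local problems such as the
cubic--quintic equation in \cite{JL}. Problem $(P_c)$ with $\gamma\mu<0$,
$p>\overline p$ and $q>\overline q$ is the subject of Yao, Hajaiej, Sun and Wu
\cite{YHSW}. Building on \cite{BS,CJ}, they split the Pohozaev manifold, restrict
it to suitable open sets, study the boundaries of these sets, and prove
compactness of Palais--Smale sequences given by Ghoussoub's principle.

\noindent$\bullet$ \textbf{Minimization methods.} For local equations,
Bieganowski and Mederski \cite{BM} minimize on the part of the Pohozaev manifold
lying in an $L^2$-ball. Yao, Hajaiej and Sun \cite{YHS} combine this with
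\cite{CJ} for two competing cubic Hartree terms. They obtain a positive energy
solution and a global minimizer when the defocusing term is weak. Both papers
work on a constraint manifold and use profile decompositions, which allows them
to dispense with radial symmetry.

Our aim is a short and uniform proof of the main results of \cite{YHSW}, namely
its Theorems 1.3 and 1.5 on existence and multiplicity. The Cauchy problem for
\eqref{nls} is not discussed.

\subsection{Main results}

Under mass-preserving dilations the two nonlinear terms have degrees
\[
a:=Np-N-\alpha>2,\qquad b:=\frac{N(q-2)}2>2 .
\]
The conditions on the exponents in \cite{YHSW} concern the signs of
\begin{equation}\label{signs}
2Np-Nq-2\alpha=2(a-b),\qquad
2Np-Nq-\alpha q=aq-2pb=2(a-b)-\frac{2\alpha b}N,
\end{equation}
and the smallness conditions concern
\[
\gamma_c:=|\gamma|c^{\frac{2p-a}{2}}=|\gamma|c^{\frac{N+\alpha-(N-2)p}{2}},\qquad
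\mu_c:=|\mu|c^{\frac{q-b}{2}}=|\mu|c^{\frac{2N-(N-2)q}{4}} .
\]
Up to scaling, $(P_c)$ depends on $\gamma,\mu,c$ only through the signs of
$\gamma,\mu$ and the number
\begin{equation}\label{eps}
\eps:=\gamma_c\,\mu_c^{-\frac{a-2}{b-2}}\ \text{ if }\gamma<0<\mu,\qquad
\eps:=\mu_c\,\gamma_c^{-\frac{b-2}{a-2}}\ \text{ if }\mu<0<\gamma .
\end{equation}
As a function of $c$, this is a multiple of $c^{\nu/(b-2)}$ in the first case
and of $c^{-\nu/(a-2)}$ in the second, where $N\nu=2(b-a)+\alpha(b-2)$. We have
$\nu>0$ if $a\le b$, while $N\nu<\alpha(b-q)\le0$ if $aq>2pb$. Below,
$\eps_0>0$ depends only on $N,\alpha,p,q$.

\begin{theorem}\label{T1}
Let $\gamma<0<\mu$, $\overline p<p\le2_\alpha^*$ and $\overline q<q<2^*$. If
$\eps<\eps_0$, then $(P_c)$ has a nonnegative radial solution $u^-$ with
$\lambda^->0$ and $E_{\gamma,\mu}(u^-)>0$, and $u^-$ decays exponentially at
infinity.
\end{theorem}

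This contains both parts of \cite[Theorem 1.3]{YHSW}. Indeed, the hypothesis
says that $\gamma_c<\eps_0\mu_c^{(a-2)/(b-2)}$. It holds for small $|\gamma|$
and, when $a\le b$, also for small $c$. The bound on $\gamma_c$ depends on $\mu$
and $c$, as it does in the compactness lemma of \cite{YHSW}. (By scaling, a bound
independent of $c$ would amount to no hypothesis at all.)

For the opposite signs, let $(0,\eps_*)$ be the interval of those $\eps>0$ for
which $E_{1,-\eps}$ takes a negative value on $S(1)$. Dilating a fixed function
shows that $\eps_*>0$, and that $\eps_*=\infty$ when $a>b$.

\begin{theorem}\label{T2}
Let $\mu<0<\gamma$, $\overline p<p<2_\alpha^*$ and $\overline q<q\le2^*$.
\begin{itemize}
\item[$(a)$] Suppose that $a\ge b$ and that either

$(i)$ $\eps<\eps_0$, or\quad $(ii)$ $aq\le2pb$ and $\eps<\eps_*$.

Then $(P_c)$ has a positive radial ground state $u^-$ with $\lambda^->0$ and
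$E_{\gamma,\mu}(u^-)>0$.
\item[$(b)$] Suppose that $a<b$. If $\eps<\eps_*$, then $E_{\gamma,\mu}$ has a
positive radial global minimizer $u^+$ on $S(c)$, with $\lambda^+>0$. If
$\eps<\eps_0$, which is the case for large $c$, then $(P_c)$ has two positive
radial solutions, $u^+$ and $u^-$, with $\lambda^\pm>0$ and
\[
E_{\gamma,\mu}(u^+)<0<E_{\gamma,\mu}(u^-),\qquad
\|\nabla u^-\|_2<\|\nabla u^+\|_2 .
\]
\end{itemize}
If $p\ge2$, these solutions decay exponentially at infinity.
\end{theorem}

Part $(a)$ contains the existence statement of \cite[Theorem 1.5$(a)$]{YHSW}
whenever $a>b$. In particular, when $aq>2pb$, condition $(i)$ holds for small
$|\mu|$ and also for small $c$. Part $(b)$ shows that $u^+$ is a ground state,
which was left open there.

However, \cite[Theorem 1.5]{YHSW} makes three further assertions: that the two
solutions in $(b)$ exist for \emph{small} $c$; that a ground state exists for
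\emph{every} $c$ when $a=b$; and that the decay is exponential also for $p<2$.
These cannot be proved, because they are false.

\begin{theorem}\label{T3}
Let $\gamma,\mu,p,q$ be as in Theorem \ref{T2}.
\begin{itemize}
\item[$(i)$] Suppose that $a\le b$. For large $\eps$, and hence for small $c$,
we have $E_{\gamma,\mu}>0$ on $S(c)$, and $(P_c)$ has no solution. Thus
$\eps_*<\infty$. If $a=b$, there is no solution for any $\eps\ge\eps_*$.
\item[$(ii)$] Suppose that $p<2$. Then no positive solution of $(P_c)$ decays
exponentially. Under the hypotheses of Theorem \ref{T2}$(a)$, no radial ground
state does either.
\end{itemize}
\end{theorem}

\begin{remark}\rm
For example, $(i)$ applies to $N=3$, $\alpha=2$, $p=3$, $14/3\le q\le6$, and the
range $\overline p<p<2$ is nonempty whenever $\alpha<N-2$. The small mass
assertion in \cite{YHSW} rests on a condition $c<c_*$ for a certain set $U$ to be
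nonempty. But $c_*$ involves a ground state energy at mass $c$, so it depends on
$c$. The corrected range agrees with the results of \cite{JL,YHS} for related
equations. The threshold $\eps_*$ is optimal in $(a)(ii)$ and for $u^+$. We do
not decide whether the solution $u^-$ in $(b)$ exists for all $\eps<\eps_*$.
\end{remark}

Every positive energy solution above comes from Proposition \ref{P}. We minimize
the maximum of the energy along a segment of dilations, over a set defined by
inequalities only. A bound on the gradient makes this set weakly compact, and it
hides the second critical point of the fibering map, which causes most of the
work in \cite{YHSW}. The Euler--Lagrange equation then follows from the mean
value theorem.

\begin{remark}\rm
The ingredients have predecessors, the closest works being \cite{BM} and
\cite{YHS}. Replacing the sphere by the $L^2$-ball is the idea of \cite{BM}.
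Maximizing along fibers appears in \cite{SW,BS,CJ}, and relaxing the Pohozaev
constraint to an inequality appears for instance in \cite{IMN}. Step 2 of
Proposition \ref{P} is Danskin's argument \cite{D} for differentiating a maximum.
That exponential decay fails for the pure Choquard equation with $p<2$ is due to
Moroz and Van Schaftingen \cite{MS}.
\end{remark}

Section 2 fixes the notation and collects the elementary lemmas. Theorems
\ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminary results}

Functions are real valued, $H^1_r$ is the radial subspace of $H^1=H^1(\R^N)$,
and $K$ stands for positive constants depending only on $N,\alpha,p,q$. Following
\cite{YHSW}, we write $u_s(x)=s^{N/2}u(sx)$ and
\[
A(u)=\|\nabla u\|_2^2,\quad B(u)=\int_{\R^N}(I_\alpha\ast|u|^p)|u|^pdx,\quad
C(u)=\|u\|_q^q,\quad D(u)=\|u\|_2^2 .
\]

\subsection{Scaling and classical facts}

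If $u=\sqrt c\,v_s$ and $t=s\sqrt c$, then $D(u)=cD(v)$ and
$E_{\gamma,\mu}(u)=t^2E_{\gamma',\mu'}(v)$. Here $\gamma',\mu'$ have the signs of
$\gamma,\mu$, with $|\gamma'|=\gamma_ct^{a-2}$ and $|\mu'|=\mu_ct^{b-2}$. Choose
$t$ so that the positive coefficient is $1$; the negative one is then $-\eps$.
This change of variables preserves all the properties in our theorems. So from now on
$c=1$, and the energy is
\[
E=\tfrac12A-F+G,\qquad F(tu_s)=t^ks^fF(u),\quad G(tu_s)=t^ls^gG(u)\quad(t,s>0),
\]
according to the table
\[
\begin{array}{c|cc|cc}
 & F & (f,k) & G & (g,l)\\ \hline
\gamma<0<\mu & C/q & (b,q) & \eps B/(2p) & (a,2p)\\
\mu<0<\gamma & B/(2p) & (a,2p) & \eps C/q & (b,q)
\end{array}
\]
In both cases $2<f<k$ and $2<g\le l$, and $F,G$ are nonnegative and of class
$C^1$ on $H^1$. We use three classical facts, for which see \cite{LL,St}.

\textbf{(1) Inequalities.} The Hardy--Littlewood--Sobolev inequality gives
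$B(u)\le K\|u\|_r^{2p}$ with $r=2Np/(N+\alpha)$. By the Gagliardo--Nirenberg
inequality,
\begin{equation}\label{GN}
F(u)\le KA(u)^{f/2},\qquad G(u)\le K\eps A(u)^{g/2}\qquad\text{if }D(u)\le1 .
\end{equation}
If $a\le b$, then $aq<2pb$ by \eqref{signs}, that is, $r<q$. Interpolation
between $L^2$ and $L^q$ gives
\begin{equation}\label{Hol}
B(u)\le KC(u)^{a/b}\qquad\text{if }D(u)\le1\text{ and }a\le b .
\end{equation}

\textbf{(2) Radial functions.} Elements of $H^1_r$ are continuous away from $0$
and tend to $0$ at infinity, and $H^1_r$ embeds compactly in $L^\rho$ for
$2<\rho<2^*$. The focusing term is always energy-subcritical, so $F$ is weakly
continuous on $H^1_r$. By Fatou's lemma, $G$ is weakly lower semicontinuous, also
for a critical exponent. (Weak notions are meant sequentially.)

\textbf{(3) Symmetrization.} If $\gamma>0$, the Schwarz rearrangement $u^*$ of
$|u|$ satisfies
\begin{equation}\label{sym}
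D(u^*)=D(u),\quad G(u^*)=G(u),\quad A(u^*)\le A(u),\quad F(u^*)\ge F(u).
\end{equation}

\subsection{The fibering map}

For $s\ge0$ put
\[
E_s(u):=\frac{s^2}2A(u)-s^fF(u)+s^gG(u),\qquad Q(u):=A(u)-fF(u)+gG(u).
\]
For $s>0$ we have $E_s(u)=E(u_s)$ and $s\frac{d}{ds}E_s(u)=Q(u_s)$. Let
\[
\kappa:=\frac{(f-2)(g-2)}{2fg}\in\Big(0,\frac12\Big),\qquad
\mathcal D_R:=\{u\in H^1\mid 0<D(u)\le1,\ A(u)\le R\}.
\]
All our assumptions on the parameters serve to ensure the inequalities
\begin{align}
g(g-f)\,G(u)&<(f-2)A(u),\tag{H1}\\
(lf-kg)\,G(u)&<(k-f)A(u).\tag{H2}
\end{align}

\begin{lemma}\label{Lfib}
$(i)$ Let $Q(u)=0$. Then {\rm(H1)} implies $E(u)>\kappa A(u)$, and {\rm(H2)}
implies $E'(u)u<0$.

$(ii)$ Assume {\rm(H1)} on $\mathcal D_R$. Let $u\in\mathcal D_R$ and
$T=\sqrt{R/A(u)}$. If $Q(u)\ge0$, then $E(u)>0$. If $Q(u)\le0$, there is
$\sigma\in(0,1]$ such that $Q(u_s)$ is positive on $(0,\sigma)$, zero at
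$\sigma$, and negative on $(\sigma,T]$. In that case $\sigma$ is the only maximum
point of $s\mapsto E_s(u)$ on $[0,T]$.
\end{lemma}

\begin{proof}
$(i)$ Eliminating $F$ by means of $Q(u)=0$, we get
\[
E(u)=\frac{f-2}{2f}A(u)-\frac{g-f}{f}G(u),\qquad
fE'(u)u=(lf-kg)G(u)-(k-f)A(u).
\]
Now apply (H1) and (H2), respectively.

$(ii)$ Since $f,g>2$, we have $Q(u_s)>0$ for small $s$. For $0<s\le T$ the
function $u_s$ lies in $\mathcal D_R$, so
\[
\frac{d}{ds}\big(s^{-f}Q(u_s)\big)
=s^{-f-1}\big(g(g-f)G(u_s)-(f-2)A(u_s)\big)<0 .
\]
Both claims follow, because $E_0(u)=0$ and $\frac d{ds}E_s(u)$ has the sign of
$Q(u_s)$.
\end{proof}

Given $u\in H^1_r$ with $D(u)\le1$, call $\varphi\in H^1_r$ \emph{admissible} if
$D(u+t\varphi)\le1$ for all small $t>0$.

\begin{lemma}\label{Lmult}
Let $u\in H^1_r$ and $D(u)\le1$. If $E'(u)u<0$ and $E'(u)\varphi\ge0$ for all
admissible $\varphi$, then $u$ solves $(P_1)$ with $\lambda=-E'(u)u>0$.
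\end{lemma}

\begin{proof}
The direction $u$ cannot be admissible, so $D(u)=1$. If $\varphi\in H^1_r$ and
$\int u\varphi=0$, then $\pm\varphi-\eta u$ is admissible for every $\eta>0$,
whence $E'(u)\varphi=0$. Therefore the functional
$\varphi\mapsto E'(u)\varphi+\lambda\int u\varphi$ vanishes on $H^1_r$. Being
rotation invariant, it vanishes on $H^1$.
\end{proof}

\subsection{Regularity and decay}

The following known result is needed only for $\gamma>0$, and it plays no part in
the construction of solutions.

\begin{lemma}[\cite{LM,MS}]\label{Lpoh}
Let $\gamma,\mu,p,q$ be as in Theorem \ref{T2} and let $\lambda\in\R$. Every weak
solution $u\in H^1$ of the equation in $(P_c)$ lies in $W^{2,\rho}_{loc}$ for all
$\rho<\infty$, and
\[
\frac{N-2}2A(u)+\frac{N\lambda}2D(u)
=\frac{\gamma(N+\alpha)}{2p}B(u)+\frac{\mu N}qC(u).
\]
\end{lemma}

For $N\ge3$ this is \cite[Theorem 2.1]{LM}, with local nonlinearity
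$(1-\lambda)u+\mu|u|^{q-2}u$. For $N=2$ the regularity is immediate from
$H^1\subset L^\rho$, $2\le\rho<\infty$, and the identity follows from the cut-off
computation of \cite[Proposition 3.1]{MS}; see also \cite[Section 2]{Li}.

Combining the identity with $A+\lambda D=\gamma B+\mu C$, we see that every
solution satisfies $Q(u)=0$ when $\gamma>0$. Moreover, a nonnegative solution is
then positive, by the strong maximum principle applied to
$-\Delta u+(|\lambda|+|\mu|u^{q-2})u\ge0$.

\begin{lemma}\label{Ldec}
Let $u\ge0$ be a radial solution with $\lambda>0$. If $\gamma<0$ or $p\ge2$, then
$u$ decays exponentially.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt{\lambda/2}$. We claim that $-\Delta u+\delta^2u\le0$ outside
some ball $\{|x|\le\rho\}$. If $\gamma<0$, discard the Hartree term and use
$u^{q-2}\to0$. If $\gamma>0$, discard the power term and use
$(I_\alpha\ast u^p)u^{p-2}\to0$. The latter holds because $p\ge2$,
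$u^p\in C_0\cap L^{2N/(N+\alpha)}$ and $I_\alpha\in L^1+L^{2N/(N-\alpha)}$, so
that $I_\alpha\ast u^p\in C_0$.

Take $h=Le^{-\delta|x|}$ with $L$ so large that $h>u$ on $|x|=\rho$. Since
$-\Delta h+\delta^2h\ge0$, testing with $z=(u-h)^+\mathbf 1_{\{|x|>\rho\}}$ gives
$A(z)+\delta^2D(z)\le0$. Hence $u\le h$ for $|x|>\rho$.
\end{proof}

\section{Existence and multiplicity of standing waves}

\subsection{A minimization principle}

\begin{proposition}\label{P}
Let $w\in H^1_r$ satisfy $D(w)\le1$ and $E(w)<0$. Put $R=F(w)/\kappa$, and assume
{\rm(H1)} and {\rm(H2)} on $\mathcal D_R$. Then
\[
J(v):=\max_{0\le s\le1}E_s(v)\quad\text{has a minimum $m$ on}\quad
\mathcal N:=\{v\in\mathcal D_R\cap H^1_r\mid Q(v)\le0\}.
\]
For every minimizer $v$, some dilation $u$ of $|v|$ solves $(P_1)$ with
$\lambda>0$, and
\begin{equation}\label{level}
0<\kappa A(u)<E(u)=m<\kappa R .
\end{equation}
\end{proposition}

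\begin{proof}
\textbf{Step 1. The minimum is attained.} Since $E(w)<0$,
\[
J(w)\le\tfrac12A(w)+G(w)<F(w)=\kappa R .
\]
In particular $A(w)<R$, and Lemma \ref{Lfib}$(ii)$ gives $Q(w)<0$. So
$w\in\mathcal N$.

On $\mathcal N$ we have $A\le fF\le KA^{f/2}$ by \eqref{GN}. Hence $A$, and
therefore $F$, is bounded away from zero there. As $F$ is weakly continuous and
$A,D,Q$ are weakly lower semicontinuous, the bounded set $\mathcal N$ is weakly
compact. The functional $J$ is a supremum of weakly lower semicontinuous
functionals, so it attains its infimum $m<\kappa R$ on $\mathcal N$.

Let $v$ be a minimizer. Then so is $|v|$. Put $u=|v|_\sigma$, with $\sigma$ from
Lemma \ref{Lfib}$(ii)$. Then $u\in\mathcal D_R$, $Q(u)=0$ and $E(u)=m$. Lemma
\ref{Lfib}$(i)$ gives \eqref{level} and $E'(u)u<0$.

\textbf{Step 2. The Euler--Lagrange equation.} By \eqref{level} we can fix
$\tau>1$ with $A(u_\tau)<R$. By Lemma \ref{Lfib}$(ii)$, $Q(u_\tau)<0$, and $s=1$
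is the only maximum point of $E_s(u)$ on $[0,\tau]$.

Let $\varphi$ be admissible. For small $t>0$ we have
$(u+t\varphi)_\tau\in\mathcal N$, so $J((u+t\varphi)_\tau)\ge m$. Thus there is
$s_t\in[0,\tau]$ with
\begin{equation}\label{key}
E_{s_t}(u+t\varphi)\ \ge\ m\ \ge\ E_{s_t}(u).
\end{equation}
Any limit point $s$ of $s_t$ as $t\to0$ satisfies $E_s(u)\ge m$. Therefore
$s_t\to1$. By \eqref{key} and the mean value theorem,
$E'_{s_t}(u+\theta_t\varphi)\varphi\ge0$ for some $\theta_t\in(0,t)$. Since
$E_s'=\frac{s^2}2A'-s^fF'+s^gG'$, we may let $t\to0$ and obtain
$E'(u)\varphi\ge0$. Lemma \ref{Lmult} concludes the proof.
\end{proof}

\begin{lemma}\label{Lsmall}
There is $\eps_0=\eps_0(N,\alpha,p,q)>0$ such that the hypotheses of Proposition
\ref{P} hold, with some $w\in S(1)$, whenever $\eps<\eps_0$.
\end{lemma}

\begin{proof}
Dilate a fixed radial function in $S(1)$ to get $w$ with $\frac12A(w)<F(w)$.
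Neither $w$ nor $R=F(w)/\kappa$ depends on $\eps$. By \eqref{GN},
$G\le K\eps R^{(g-2)/2}A$ on $\mathcal D_R$. So $E(w)<0$, (H1) and (H2) all hold
for small $\eps$.
\end{proof}

\subsection{The case $\gamma<0$, $\mu>0$}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Lemma \ref{Lsmall} and Proposition \ref{P} give the solution, and Lemma
\ref{Ldec} gives its decay.
\end{proof}

\subsection{The case $\gamma>0$, $\mu<0$}

Here $g-f=b-a$ and $lf-kg=aq-2pb$. So (H1) holds for all $u\ne0$ if $a\ge b$, and
(H2) holds for all $u\neq0$ if $aq\le2pb$. Also, by \eqref{sym}, the condition
$\eps<\eps_*$ provides a \emph{radial} $w\in S(1)$ with $E(w)<0$. Positivity and
decay were settled in Section 2.3, so it suffices to find nonnegative solutions.

\begin{proof}[\bf Proof of Theorem \ref{T2}$(a)$]
Proposition \ref{P} applies, by Lemma \ref{Lsmall} in case $(i)$ and by the
preceding remarks in case $(ii)$. It gives a solution $u^-$ with $E(u^-)=m>0$.

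Let $v$ be any solution of $(P_1)$, so that $Q(v)=0$. If $A(v)>R$, then
$E(v)>\kappa R>m$ by Lemma \ref{Lfib}$(i)$. If $A(v)\le R$, then
$v^*\in\mathcal N$ by \eqref{sym}, and
\[
m\le J(v^*)\le J(v)=E(v),
\]
where the equality comes from Lemma \ref{Lfib}$(ii)$. Hence $u^-$ is a ground
state.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}$(b)$]
Since $a<b$, \eqref{Hol} shows that $G-F$ is bounded below on $\{D\le1\}$. Thus
$E$ is coercive and weakly lower semicontinuous on $\{D\le1\}\cap H^1_r$, and it
has a minimizer $u^+\ge0$ there. By \eqref{sym}, $u^+$ minimizes $E$ on the whole
of $\{D\le1\}$.

Let $\eps<\eps_*$. Then $E(u^+)<0$, so $u^+\neq0$. Comparison with its dilations
gives $Q(u^+)=0$. As $aq<2pb$, (H2) holds, and Lemma \ref{Lfib}$(i)$ gives
$E'(u^+)u^+<0$. By Lemma \ref{Lmult}, $u^+$ solves $(P_1)$ with $\lambda^+>0$.

Let $\eps<\eps_0$. Lemma \ref{Lsmall} shows that $\eps<\eps_*$, and Proposition
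\ref{P} gives a solution $u^-$ with $E(u^-)>0$ and $A(u^-)<R$. Finally,
$A(u^+)>R$, since otherwise Lemma \ref{Lfib}$(i)$ would give $E(u^+)>0$.
\end{proof}

\section{Nonexistence results}

\begin{proof}[\bf Proof of Theorem \ref{T3}$(i)$]
Put $\theta=(b-a)/(b-2)\in[0,1)$. The weights $2\theta/a$ and $b(1-\theta)/a$ add
up to $1$. On $S(1)$ we have $B\le KA^{a/2}$ by \eqref{GN} and $B\le KC^{a/b}$ by
\eqref{Hol}. Taking the geometric mean with these weights, we find
\[
B\le KA^{\theta}C^{1-\theta}\le K\eps^{\theta-1}(A+\eps C).
\]
Hence, for large $\eps$, both
\[
E=\frac12A+\frac\eps qC-\frac1{2p}B\qquad\text{and}\qquad
Q=A+\frac{b\eps}qC-\frac a{2p}B
\]
are positive on $S(1)$. Since solutions satisfy $Q=0$, there are none. In the
original variables, $\eps$ is a multiple of $c^{-\nu/(a-2)}$ with $\nu>0$, so this
covers all small $c$.

If $a=b$ and $v$ is a solution, then $Q(v)=0$ gives $F(v)-G(v)=A(v)/a$. Thus
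$E(v_s)=(s^2/2-s^a/a)A(v)<0$ for large $s$, which means that $\eps<\eps_*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}$(ii)$]
Suppose that a positive solution $u$ decays exponentially. We have
\[
-\Delta u=Wu,\qquad W:=(I_\alpha\ast u^p)u^{p-2}-\eps u^{q-2}-\lambda .
\]
For $|x|\ge1$, $(I_\alpha\ast u^p)(x)\ge I_\alpha(2x)\int_{|y|<1}u^pdy$, while
$u^{p-2}$ grows exponentially because $p<2$. So $W\to+\infty$ at infinity. On the
other hand, for $\phi\in C_c^\infty(\R^N)$, testing the equation with $\phi^2/u$
gives
\[
\int_{\R^N}W\phi^2dx=\int_{\R^N}\Big(2\phi\nabla\phi\cdot\frac{\nabla u}u
-\phi^2\frac{|\nabla u|^2}{u^2}\Big)dx\le\int_{\R^N}|\nabla\phi|^2dx .
\]
Translating a fixed $\phi\neq0$ to infinity yields a contradiction.

Finally, let $v$ be a radial ground state under the hypotheses of Theorem
\ref{T2}$(a)$. Then $Q(v)=0$ and $\kappa A(v)<E(v)=m<\kappa R$. So
$v\in\mathcal N$ and $J(v)=m$. By Proposition \ref{P}, a dilation of $|v|$ is a
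nonnegative, hence positive, solution. Therefore $v$ does not decay exponentially.
\end{proof}

\end{document}
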